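# Vehicle Routing with Subtours: The Optimal Tradeoff between Delay and Cost

Claude

*Autonomous unpublished manuscript*

## Abstract

In vehicle routing with subtours, a vehicle leaves a depot with $n$ items and may pass items to new vehicles along the way. Driving, delivering and handing over all take time, and every item is due by a deadline $\Delta$. One pays for the distance driven and for each vehicle. Held, Könemann and Vygen showed how to achieve delay $(1+\epsilon)\Delta$ at cost $O(1+\frac1\epsilon)\,\mathrm{OPT}$.

We reduce the cost to $O(\log\frac1\epsilon)\,\mathrm{OPT}$, in polynomial time for every fixed $\epsilon$. This is optimal up to a constant factor unless P = NP. For every fixed $\gamma>0$ we also obtain cost $O(\min\{n,\frac1\epsilon\}^{\gamma})\,\mathrm{OPT}$ in polynomial time independent of $\epsilon$. This includes $\epsilon=0$, where the deadline is met exactly. A subpolynomial factor in such a running time would give one for the directed Steiner tree problem. For the special case of shallow-light Steiner trees we determine the approximation threshold to be $\ln\frac1\epsilon\pm O(\ln\ln\frac1\epsilon)$.

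## 1 Introduction

When customers are far from the depot and time is short, it pays to move their items together for most of the way and split the load near the destinations. Held, Könemann and Vygen [13] modelled this by letting any vehicle start a subtour at any point, with a hand-over time proportional to the number of items transferred.

Their algorithm exceeds the deadline by a factor $1+\epsilon$ and the optimum cost by a factor $O(1+\frac1\epsilon)$. They also showed that an analysis against the minimum spanning tree cannot do better. We compare with an optimum schedule directly, and find that the true dependence on $\frac1\epsilon$ is logarithmic.

### 1.1 Problem definition

An **instance** consists of a finite metric space $(M,c)$, a root $r$ and a set $P$ of $n\ge2$ items, all placed at points of $M$. It also specifies a delivery time $\delta\ge1$, a setup cost $\sigma\ge0$ and a deadline $\Delta$. We write $c(x,y)$ for the distance between the positions of $x$ and $y$.

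A **schedule** is an arborescence rooted at $r$ that contains $P$. The root has out-degree 1, and items have out-degree 0 or 1. All other vertices are **bifurcations**: they have out-degree 2 and may be placed anywhere in $M$. The **delay** of an item $p$ is the sum of

- the length of the $r$-$p$-path,
- $\delta$ for every item on this path, including $p$, and
- for every bifurcation on this path, the smaller of the numbers of items in its two subtrees.

The delay of a schedule is the largest delay of an item. Its **cost** is its length plus $\sigma$ times its number of leaves. An instance is **feasible** if some schedule has delay at most $\Delta$, and $\mathrm{OPT}$ is the least cost of such a schedule. We denote the input size by $N$.

### 1.2 Overview of results and techniques

Our main result is the following.

**Theorem 1.** *For a feasible instance and $0<\epsilon\le\frac12$, a schedule with delay at most $(1+\epsilon)\Delta$ and cost $O(\log\frac1\epsilon)\,\mathrm{OPT}$ can be computed in time $(N/\epsilon)^{O(1/\epsilon^2)}$.*

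The running time in [13] does not depend on $\epsilon$. We improve the cost under this requirement as well.

**Theorem 2.** *Let $0\le\epsilon\le\frac12$, $h\in\mathbb N$ and $\kappa=\min\{n,\frac1\epsilon\}$. For a feasible instance, a schedule with delay at most $(1+\epsilon)\Delta$ and cost $O(h\,\kappa^{1/h}\log^3\kappa)\,\mathrm{OPT}$ can be computed in time $N^{O(h)}$.*

Thus we get the factor $O(\kappa^\gamma)$ in polynomial time for any fixed $\gamma>0$, and $O(\log^4\kappa)$ in quasi-polynomial time. Both theorems have lower bounds to go with them.

**Theorem 3.** *Consider algorithms that achieve delay at most $(1+\epsilon)\Delta$ on feasible instances. The following holds even for $\sigma=0$ and $\delta=1$.*

*(a) There is a constant $C$ such that, for every sufficiently small fixed $\epsilon>0$, achieving cost $(\ln\frac1\epsilon-C\ln\ln\frac1\epsilon)\,\mathrm{OPT}$ is NP-hard.*

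*(b) Let $f$ be nondecreasing. Achieving cost $f(\frac1\epsilon)\,\mathrm{OPT}$ in time polynomial in $N/\epsilon$ yields a polynomial-time $O(f(2q)\log q)$-approximation for directed Steiner trees with $q$ terminals.*

*(c) For no $\gamma>0$ can cost $O(\log^{2-\gamma}\frac1\epsilon)\,\mathrm{OPT}$ be achieved in time quasi-polynomial in $N/\epsilon$, unless NP has quasi-polynomial Las Vegas algorithms.*

If only distances count, the problem asks for a shortest Steiner tree of *radius* at most $\Delta$, that is, with all $r$-$p$-paths of length at most $\Delta$. Here we also find the leading constant.

**Theorem 4.** *For every sufficiently small fixed $\epsilon>0$, one can compute in polynomial time a Steiner tree of radius at most $(1+\epsilon)\Delta$ that is at most $\ln\frac1\epsilon+\ln\ln\frac1\epsilon+O(1)$ times as long as the shortest one of radius at most $\Delta$. The factor $\ln\frac1\epsilon-C\ln\ln\frac1\epsilon$ is NP-hard to achieve.*

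Our algorithm is a greedy covering algorithm. The main obstacle is that partial schedules cannot simply be united: they delay each other through their hand-overs.

In Section 2 we therefore replace schedules by *plans*. A plan assigns items to time windows along one main tour, and hand-overs appear only as bounds on the number of items in the early windows. Plans with the same main tour can be united. To convert a plan back, we cut each window into blocks of geometrically growing size. In Theorem 1 the logarithmic price of these cuts adds to the loss of the greedy algorithm instead of multiplying it.

In Section 3 we build a plan greedily, guided by a potential that measures both missing items and overfull windows. We stop once the potential is small and serve the remaining items by tour splitting. This is why the logarithm depends on $\epsilon$ and not on $n$. Section 4 proves Theorems 3 and 4.

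### 1.3 Comments on the model

The model is that of [13], with $M$ listed in the input. The algorithm of [13] needs only the positions of the root and the items. Appendix B of that paper shows that any gain beyond a constant factor must use other points of $M$. For an infinite space, our guarantees hold relative to any given finite set of hand-over points.

The algorithm of [13] is much faster than ours. We leave open the leading constant in Theorem 1, and the exact exponent (between 2 and 4) of the logarithm in quasi-polynomial time.

### 1.4 Related work

We know of no earlier improvement of the bound in [13]. From that paper we take the use of a heavy path, the lower bound on the number of vehicles, and the way of serving a path by several vehicles, which we call a comb.

Cong et al. [8] and Khuller, Raghavachari and Young [16] constructed shallow-light trees of length $O(\frac1\epsilon)$ times the minimum spanning tree. Elkin and Solomon [9] reached $O(\log\frac1\epsilon)$ by adding points that are not part of the given space. Le et al. [18] recently obtained factors polylogarithmic in $\frac1\epsilon$ relative to the optimum, for root stretch in Euclidean spaces of constant dimension.

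For separate cost and length functions, Kortsarz and Peleg [17] and Chimani and Spoerhase [6] gave factors polynomial in the number of terminals. Marathe et al. [19] reduced set cover to that setting, and Hershkowitz and Huang [14] related it to directed Steiner trees. Our reductions use a single metric.

For distance-constrained vehicle routing, where only the number of tours matters, Khuller, Malekian and Mestre [15] and Nagarajan and Ravi [20] gave $(1+\epsilon,O(\log\frac1\epsilon))$-approximations; see also Friggstad and Swamy [11]. Our phases in Lemma 7 resemble their geometric distance classes.

Directed Steiner trees with $q$ terminals can be approximated within $O(q^\gamma)$ in polynomial time [23, 3]. A polylogarithmic factor in polynomial time is a long-standing open problem; see [4]. We use height reduction [23], recursive greedy [17, 3, 5], and the analyses of greedy algorithms for submodular functions from [10, 22].

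## 2 Plans

### 2.1 Notation

Any arborescence in which items have out-degree at most 1 can be made a schedule. Delete subtrees without items, shortcut superfluous vertices, and resolve large out-degrees by bifurcations at the same position. We do this without further mention.

For a vertex $v$ of a schedule, let $t(v)$ be the length of the $r$-$v$-path. For an item $p$, let $a(p)$ be the number of other items on its path, and let $g(p)$ be $a(p)$ plus its total hand-over delay. The delay of $p$ is then
$$t(p)+g(p)+(\delta-1)\,a(p)+\delta. \tag{1}$$
A bifurcation delays $p$ by at most the number of items in the subtree not containing $p$. Hence the vertices of a subtree with $s$ items, $p$ among them, contribute at most $s-1$ to $g(p)$.

Fix an optimum schedule $S^*$, with length $L^*$ and $V^*$ leaves. Its **heavy path** starts at $r$ and always continues to a child whose subtree has the most items. It ends in an item $z$ with $g(z)=n-1$. Every arc and every item lies on one of the $V^*$ paths from the root to a leaf. Therefore
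$$n\le\Delta,\qquad L^*+n\delta\le V^*\Delta,\qquad c(r,p)+\delta\le\Delta\quad(p\in P). \tag{2}$$

We work with an integer $k\ge3$ and a tolerance $\tau$, in one of two modes:

- **relaxed mode:** $k$ is arbitrary and $\tau=\Delta/k$;
- **exact mode:** $k=\max\{n,3\}$ and $\tau=0$.

Let
$$\eta=\tau/\Delta,\qquad u=1+\lfloor\tau\rfloor,\qquad J=\lceil(n-1)/u\rceil .$$
In both modes $n\le ku$, $J\le k$ and $\eta n\le\tau$. We call $1,\dots,J$ **windows**.

By doubling a minimum spanning tree on $P$, compute a path $p_1,\dots,p_n$ of length at most $4L^*$. Let $\ell(p_1)=0$ and $\ell(p_i)=c(p_{i-1},p_i)$. Give each item the weight $\omega(p)=1+\lfloor n\ell(p)/\ell(P)\rfloor$, or 1 if $\ell(P)=0$. Then $\omega(P)\le2n$.

### 2.2 Combs, pieces and plans

**Definition 5 (Comb).** A *comb* $K$ consists of a start $x\in M$, a sequence $q_1,\dots,q_s$ of distinct items, and a load $m\in\mathbb N$. Its *length* $c(K)$ is that of the path $x,q_1,\dots,q_s$. Its *duration* is $c(K)+(m-1)(\delta-1)+\delta$, and its *cost* is $c(K)+\sigma\lceil s/m\rceil$.

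To serve a comb, one vehicle drives from $x$ to the positions of $q_1,q_{m+1},q_{2m+1},\dots$. At each of them it passes the next $m$ items to a vehicle that delivers them in order, and it delivers the last portion itself. The resulting tree has length at most $2c(K)$ and $\lceil s/m\rceil$ leaves. Within it, each item travels at most $c(K)$ and is preceded by at most $m-1$ deliveries.

**Definition 6 (Plan).** A *spine* is a walk $r=x_0,x_1,\dots,x_J$ in $M$. Window $w$ *opens* at time $wu+\sum_{i\le w}c(x_{i-1},x_i)$.

A *piece* of window $w$ is an arborescence placed in $M$ with root at $x_w$, called its *skeleton*, together with combs that start at skeleton vertices. Its cost is the length of the skeleton plus the costs of the combs. A comb *finishes* at the opening time, plus the length of the skeleton path to its start, plus its duration.

A *plan* is a spine with a set of pieces. Its cost is the total cost of the pieces. A piece or plan finishes by a given time if all its combs do.

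An item may occur in several combs. Its **label** is the latest window in which it occurs, or 0 if there is none. Let $U_j$ be the set of items with label at most $j$. The **potential** of a plan is the integer
$$\Phi=\omega(U_0)+\sum_{j=1}^{J-1}d_j,\qquad\text{where } d_j=\max\{0,\,|U_j|-ju\}.$$

We will search among two kinds of pieces. A piece is **small** if it has at most $2k$ skeleton vertices and at most $k$ combs. It is a **$(\lambda,h)$-piece** if its skeleton has out-degrees at most $\lambda$, all leaves have depth $h+1$, and exactly one comb starts at each leaf and none elsewhere.

### 2.3 From an optimum schedule to a plan

A **route** is a nonempty set of items on a directed path of $S^*$. Its *span* is the subpath from its first to its last item.

A **window assignment** partitions $P$ into at most $4V^*$ routes with arc-disjoint spans and gives each route a window. It also specifies vertices $v_1,\dots,v_J$ in this order on the heavy path, with repetitions allowed. We require:

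(i) Every route $Q$ of window $w$ lies in the subtree rooted at $v_w$, and its last item $q$ satisfies
$$wu+t(q)+(|Q|-1)(\delta-1)+\delta\le\Delta+\tau. \tag{3}$$

(ii) For $j<J$, the windows $1,\dots,j$ together contain at most $ju$ items.

Let $T_w$ be the union of the paths from $v_w$ to the items of window $w$, and let $L_w$ be its length.

**Lemma 7.** *(a) There is a window assignment with $\sum_wL_w\le L^*$.*

*(b) For positive integers $h,\lambda$ with $\lambda^h\ge k$, there is a window assignment with at most $h$ distinct vertices $v_w$ and $\sum_wL_w=O(\lambda)L^*$.*

*Proof.* (a) Walk along the heavy path and list the following *branches* in the order in which they appear. Each subtree that leaves the path is a branch, and it begins at its bifurcation. Each maximal run of consecutive items on the path is a branch, and it begins at its first item. Let $e_i$ be the number of items in the first $i$ branches, or $n-1$ if that is smaller.

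Each run becomes one route. Each subtree is decomposed into vertex-disjoint paths that end in its leaves, and the items on each path form a route. This gives at most $2V^*$ routes. A route $Q$ of branch $i$ with last item $q$ satisfies
$$e_i+t(q)+(|Q|-1)(\delta-1)+\delta\le\Delta .$$
For a subtree this follows from (1) applied to $q$, since $g(q)\ge e_i$ and $a(q)\ge|Q|-1$. For a run it follows from (1) applied to $z$, since $t(z)\ge t(q)$, $g(z)\ge e_i$ and $a(z)\ge|Q|-1$.

Assign branch $i$ to window $\lceil e_i/u\rceil$. This gives (3) because $u-1\le\tau$, and (ii) because $ju<n-1$ for $j<J$. The last branch has window $J$. Let $v_w$ be the beginning of the first branch whose window is at least $w$. The trees $T_w$ are arc-disjoint, which proves (a).

(b) Start from the assignment in (a), and let
$$R_w=\Delta+\tau-\delta-wu-t(v_w),\qquad\rho=\frac{Ju+t(v_J)}k .$$
The numbers $R_w$ decrease, $R_J\ge0$ by (3), and $R_1-R_J\le k\rho$. The *phase* of $w$ is the least $i\ge1$ with $R_w-R_J\le\lambda^i\rho$, so there are at most $h$ phases.

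Let phase $i$ consist of the windows $w',\dots,w''$, and put $Y=t(v_{w''})-t(v_{w'})$. Then
$$(w''-w')u+Y\le\lambda^i\rho,$$
and the values $Y$ of all phases sum to at most $L^*$. We will replace $v_w$ by $v_{w'}$ throughout the phase. This adds at most $Y$ for each nonempty window.

*Phase 1.* If $t(v_J)\ge Ju$, then $Y\le\lambda\rho\le2\lambda L^*/k$, and there are at most $k$ windows. Otherwise $\rho\le2u$, and the phase has at most $2\lambda+1$ windows. In both cases we add $O(\lambda)L^*$.

*Phase $i\ge2$.* Here $R_w>\lambda^{i-1}\rho\ge Y/\lambda$. A window with $L_w\ge R_w/4$ thus adds at most $4\lambda L_w$. The other windows will first be merged.

Let $L_w<R_w/4$. Every route $Q$ of window $w$ has $(|Q|-1)(\delta-1)\le R_w$ by (3). Split it into two consecutive parts with at most $\lceil|Q|/2\rceil$ items each. For each part, the left side of (3) is at most
$$wu+t(v_w)+\tfrac14R_w+\tfrac12R_w+\delta=\Delta+\tau-\tfrac14R_w .$$
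Put $y=\lceil\lambda^{i-1}\rho/(4u)\rceil$ and move these parts to window $\min\{y\lceil w/y\rceil,\,w''\}$. Since $(y-1)u<R_w/4$, inequality (3) is preserved. So is (ii), since items only move to later windows. At most $(w''-w')/y+2\le4\lambda+2$ windows receive routes in this way, and together they add at most $(4\lambda+2)Y$.

Summing over the phases gives the length bound. The number of routes has at most doubled. ∎

**Lemma 8.** *There are plans with $\Phi=0$ that finish by $\Delta+3\tau$, have a spine of length at most $L^*$, and satisfy the following, respectively.*

*(a) All pieces are small, and the cost is $O(\mathrm{OPT})$.*

*(b) For given $h,\lambda$ with $\lambda^h\ge k$, all pieces are $(\lambda,h)$-pieces, the cost is $O(h\lambda^2)\,\mathrm{OPT}$, and $x_1,\dots,x_J$ consists of at most $h$ constant stretches.*

*Proof.* Take the corresponding assignment from Lemma 7, and let $x_w$ be the position of $v_w$. Window $w$ then opens by time $wu+t(v_w)$. Each item will keep its window, so $\Phi=0$ by (ii). Fix a nonempty window $w$.

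**Step 1: combs.** Order its routes $Q_1,Q_2,\dots$ so that their first items $f_1,f_2,\dots$ appear in depth-first order of $T_w$. Give $Q_i$ a weight equal to twice the length of its span plus the distance from $f_i$ to $f_{i+1}$ in $T_w$. For the last route, omit the second term. The total weight is at most $4L_w$.

Scan the routes and form maximal consecutive groups of weight at most $\tau$. A heavier route forms a group by itself. Two consecutive groups together weigh more than $\tau$, so in relaxed mode there are at most $1+8L_w/\tau$ groups. In exact mode there are at most $n\le k$.

Each group becomes a comb. It starts at its first item $f$, visits its routes in order, and has as load the size of its largest route $Q$. Its length is at most the weight of the group, and it needs no more vehicles than the group has routes.

Suppose the skeleton path to $f$ has length at most $t(f)-t(v_w)$. A comb with a single route then finishes by $\Delta+\tau$, by (3). Any other comb has length at most $\tau$, and $t(f)\le t(q)+\tau$ for the last item $q$ of $Q$. It finishes by $\Delta+3\tau$, by (3) applied to $Q$.

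**Step 2: skeletons.** For a sequence $I$ of consecutive combs, let $v(I)$ be the lowest common ancestor of their starts in $T_w$. Let $D(I)$ be the sum of the distances in $T_w$ between consecutive starts. The paths from $v(I)$ to the starts form a tree of length at most $D(I)$. For disjoint sequences, the values $D(I)$ sum to at most $2L_w$.

Cut the list of combs into at most $1+8L_w/\Delta$ sequences of at most $k$ combs. Each sequence $I$ yields one piece, whose skeleton begins with an arc from $x_w$ to $v(I)$. Such an arc has length at most $\min\{\Delta,L_w\}$, so these arcs have total length at most $9L_w$.

For (a), continue with the paths from $v(I)$ to the starts. Shortcut all vertices, other than the root, that neither branch nor start a comb. The pieces are small, and their skeletons have total length at most $11L_w$.

For (b), split $I$ into at most $\lambda$ consecutive parts $I'$ of at most $\lambda^{h-1}$ combs, and add arcs from $v(I)$ to each $v(I')$. Continue recursively for $h$ levels in all. Each new arc has length at most $D(I)$, so each level contributes at most $2\lambda L_w$.

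In both cases skeleton paths are shortcuts of directed paths in $T_w$, as Step 1 required. Summing over $w$ and adding at most $4\sigma V^*$ for the vehicles gives the cost bounds. ∎

### 2.4 From a plan to a schedule

**Lemma 9.** *Consider a plan with $\Phi\le\eta n$ that finishes by $\Delta+5\tau$. Let $Z$ be its cost plus the length of its spine. Let $\beta_w$ bound the length of every skeleton and the cost of every comb in window $w$. Then we can compute in polynomial time a schedule with delay at most $\Delta+12\tau$ and cost*
$$O\Big(Z+\mathrm{OPT}+\log k\cdot\sum_w\beta_w\Big).$$

*Proof.* Keep each item with a positive label in exactly one comb of that window. Delete its other occurrences and all empty combs. This increases no cost and no finishing time.

**Step 1: items with a positive label.** List the items of window $w$ piece by piece, and within a piece comb by comb. Starting from the *end* of the list, cut off blocks of $u,2u,4u,\dots$ items. The block at the front may be incomplete. As $n\le ku$, there are at most $\log_2(k+1)$ cuts.

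Each block gets its own copy of every skeleton and comb that carries one of its items, with the combs restricted to the block. Its skeletons are joined at $x_w$. A cut duplicates at most one skeleton and one comb, and so costs at most $2\beta_w$.

The first vehicle drives along the spine. At $x_w$ it hands over the blocks of window $w$ in list order, except that it keeps the very last block of the plan. Serving the combs as in Section 2.2 gives a schedule within the cost bound.

Let $p$ lie in a block of size $s$ in window $w$, and let all earlier blocks of all windows contain $e$ items. The bifurcations on the spine contribute at most $e+s$ to $g(p)$, and the block itself at most $s-1$. The later blocks of window $w$ contain at least $s-u$ items. Hence $e+s+(s-u)\le|U_w|$, and
$$g(p)\le e+2s-1\le|U_w|+\tau .$$
For $w<J$ we have $|U_w|\le wu+\Phi\le wu+\tau$. For $w=J$ we use $g(p)\le n-1\le Ju$ instead. Thus $g(p)\le wu+2\tau$ in all cases, and (1) bounds the delay by $\Delta+7\tau$.

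**Step 2: the remaining items.** Let $U=U_0$. In exact mode $U$ is empty, so assume relaxed mode. From $\omega(U)\le n/k$ we get $|U|\le n/k\le\tau$ and $\ell(U)\le4L^*/k$. With (2),
$$\frac{\ell(U)}\tau\le\frac{4L^*}\Delta\le4V^*. \tag{4}$$

Scan $p_1,\dots,p_n$ and call an item an *anchor* if it is $p_1$, is not in $U$, or lies more than $\tau$ along the path from the previous anchor. At most $1+\ell(U)/\tau$ anchors belong to $U$. The *tail* of an anchor consists of the items after it and before the next anchor. It lies in $U$ and has $\ell$-weight at most $\tau$.

We build a separate schedule for $U$ from new combs, all with load $m_0=1+\lfloor\tau/\delta\rfloor$.

- An anchor in $U$ is joined to $r$ by an arc. A comb starts at this anchor and visits it and its tail.
- For each old comb $K$, divide the nonempty tails of its items into groups of $\ell$-weight at most $2\tau$, so that all groups but one weigh more than $\tau$. Each group gets a comb with the same start as $K$, which visits the tails in the order of their anchors on $K$. Its length is at most $c(K)$ plus twice the weight of the group. These combs are reached through one new copy of the spine and the skeletons.

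Every old comb has length at most $\Delta+5\tau\le3\Delta$, and every new arc from $r$ has length at most $\min\{\Delta,L^*\}$. By (4), the total length is
$$O\big(Z+L^*+\Delta\,\ell(U)/\tau+\ell(U)\big)=O(Z+L^*).$$
The number of vehicles is at most the number of new combs plus $|U|/m_0$. There is one new comb for each old comb, which cost at least $\sigma$, and there are at most $1+2\ell(U)/\tau=O(V^*)$ further ones. Also $|U|/m_0\le n\delta/\Delta\le V^*$. So this schedule costs $O(Z+\mathrm{OPT})$.

We have $(m_0-1)(\delta-1)\le\tau$. Disregarding $g$, the first kind of comb therefore ends by $\Delta+2\tau$, by (2). The second kind ends at most $5\tau$ later than $K$. Since $g\le|U|\le\tau$, the delay is at most $\Delta+11\tau$.

Finally, join the two schedules by a bifurcation at $r$. This delays every item by at most $|U|\le\tau$. ∎

## 3 Algorithm

We guess the spine of the plan in Lemma 8 and then add pieces one at a time.

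### 3.1 Measuring progress

Let $b=1+\lfloor\eta n/(2k)\rfloor$, so that $n/b\le2k^2$ in both modes. For the analysis we use a second potential, which ignores small violations:
$$\Psi=\omega(U_0)+\sum_{j=1}^{J-1}(d_j-b+1)^+\ \ge\ \Phi-\tfrac12\eta n. \tag{5}$$
Adding a set $S$ of items to window $w$ lowers $\Phi$ and $\Psi$, respectively, by
$$G(S)=\omega(S\cap U_0)+\sum_{1\le j<w}\min\{d_j,\,|S\cap U_j|\},$$
$$H(S)=\omega(S\cap U_0)+\sum_{1\le j<w}\min\{(d_j-b+1)^+,\,|S\cap U_j|\}.$$
We apply $G$ and $H$ to combs and pieces through their item sets. Note that $H\le G$, and that $H(S)$ can only decrease when labels increase.

Suppose that $S_1,\dots,S_s$ are added to window $w$ in turn, and write $G_i,H_i$ for the two functions just before $S_i$ is added. Then $G_1(\bigcup_i S_i)=\sum_iG_i(S_i)$. Moreover, for arbitrary sets $S_1^*,\dots,S_s^*$,
$$H_1\Big(\bigcup_iS_i^*\Big)\le G_1\Big(\bigcup_iS_i\Big)+\sum_iH_i(S_i^*). \tag{6}$$
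To see this, add first all $S_i$ and then all $S_i^*$. This lowers $\Psi$ by at least the left side and by at most the right side.

Next we compare $G$ and $H$ with linear functions. For $D\ge1$ define the profit
$$\pi_D(p)=\omega(\{p\}\cap U_0)+\big|\{\,1\le j<w:\ p\in U_j,\ d_j\ge D\,\}\big|.$$
It is an integer of size at most $3n$.

**Lemma 10.** *If $|S|\le D$, then $G(S)\ge\pi_D(S)$. If $S=\{q_1,\dots,q_s\}$ is sorted by nondecreasing label, then $H(S)\le\sum_i\pi_{\max\{i,b\}}(q_i)$.*

*Proof.* If $|S|\le D\le d_j$, the $j$-th term of $G(S)$ is $|S\cap U_j|$. This gives the first claim. The $j$-th term of $H(S)$ vanishes unless $d_j\ge b$. As $S\cap U_j$ is a prefix of the sorted order, this term is at most the number of indices $i\le d_j$ with $q_i\in U_j$. Summing over $j$ gives the second claim. ∎

### 3.2 Finding a comb

We use the 3-approximation for point-to-point orienteering by Bansal, Blum, Chawla and Meyerson [1]. Given points $x,y$ of a metric space, a bound $\Lambda\ge c(x,y)$, and polynomially bounded nonnegative integer profits, it finds in polynomial time an $x$-$y$-walk of length at most $\Lambda$ with at least a third of the maximum profit.

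If at most $s$ items may be collected, we still obtain a sixth of the maximum $\Pi$. Guess $\Pi$ and discard all items of profit less than $\Pi/(2s)$, which loses at most half of $\Pi$. Then run the algorithm. If it collects more than $s$ items, any $s$ of them have profit at least $\Pi/2$.

Let $\mathcal L=\{i\,c(x,y)/k:\ x,y\in M,\ 0\le i\le nk\}$. For every walk with at most $n$ arcs, $\mathcal L$ contains a number between its length and $1+\frac1k$ times its length: take a suitable multiple of $\frac1k$ times its longest arc.

**Lemma 11.** *Given the labels, a window $w$, a point $x$ and a starting time, we can compute a list of combs from $x$ that finish by $\Delta+5\tau$, with the following property. For every comb $K^*$ from $x$ that finishes by $\Delta+3\tau$, some $K$ in the list has*
$$\mathrm{cost}(K)\le2\,\mathrm{cost}(K^*)\qquad\text{and}\qquad\alpha\,G(K)\ge H(K^*).$$
*We can achieve*

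*(a) $\alpha=7$ in time $(kN)^{O(k^2)}$, in relaxed mode;*

*(b) $\alpha=O(\log k)$ in time $(kN)^{O(1)}$, in both modes.*

*Proof.* We describe how to find $K$ from some data about $K^*$. The list arises by trying all values of these data and discarding combs that finish too late. In both cases we guess the load $m$ of $K^*$, which we may assume to be at most $n$, and use it for $K$. The comb $K$ will have no more items than $K^*$ and length at most $(1+\frac1k)c(K^*)$. This gives the cost bound.

(a) Cut the path of $K^*$ into at most $\lceil n/b\rceil\le2k^2$ segments, with item sets $S_i^*$ of size at most $b$. For each segment, guess its endpoints, $|S_i^*|$, and its length rounded up within $\mathcal L$ as above.

Process the segments in order. For the $i$-th one, apply orienteering with the current profits $\pi_b$ to find a set $S_i$ of at most $|S_i^*|$ items. Add $S_i$ tentatively to window $w$. By Lemma 10,
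$$6\,G_i(S_i)\ge6\,\pi_b(S_i)\ge\pi_b(S_i^*)\ge H_i(S_i^*).$$
Concatenate the walks and shortcut repetitions to obtain $K$. Then (6) gives $H(K^*)\le7G(K)$. Since $c(K^*)\le\Delta+3\tau\le2\Delta$, the comb $K$ finishes at most $2\tau$ later than $K^*$.

(b) Sort the items of $K^*$ by label. Put the first $b$ into one class, with parameter $D=b$. For $D=b,2b,4b,\dots$, put the items in positions $D+1,\dots,2D$ into a class with parameter $D$. There are $O(\log k)$ classes. By Lemma 10, one class $S^*$, with parameter $D\ge|S^*|$, has $\pi_D(S^*)\ge H(K^*)/O(\log k)$.

Guess $D$, $|S^*|$, the end of $K^*$, and $c(K^*)$ rounded up within $\mathcal L$. If necessary, lower this length bound to the largest length with which a comb of load $m$ finishes by $\Delta+3\tau$. The bound is still at least $c(K^*)$. Orienteering yields a comb $K$ with at most $|S^*|$ items and $G(K)\ge\pi_D(K)\ge\pi_D(S^*)/6$. ∎

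We always include the empty comb in the list. It has cost 0 and stands for choosing no comb.

### 3.3 Finding a piece

**Lemma 12.** *Given a spine, the labels, a window $w$ and a price $\theta>0$, we can compute a piece $X$ of window $w$ that finishes by $\Delta+5\tau$ and satisfies*
$$\alpha'\,G(X)-\theta\,\mathrm{cost}(X)\ \ge\ H(X^*)-2\theta\,\mathrm{cost}(X^*) \tag{7}$$
*for all pieces $X^*$ of window $w$ that finish by $\Delta+3\tau$ and belong to one of the following classes, chosen in advance.*

*(a) Small pieces of cost at most a given number $B_w$, in relaxed mode. Here $\alpha'=8$ and the time is $(kN)^{O(k^2)}$. The skeleton and each comb of $X$ cost at most $2B_w$.*

*(b) $(\lambda,h)$-pieces, where $\lambda\le k$. Here $\alpha'=O(h+\log k)$ and the time is $(kN)^{O(h)}$.*

*Proof.* (a) Enumerate all skeletons with at most $2k$ vertices and length at most $B_w$, each with all sequences of at most $k$ of its vertices as starts. Process the starts in order. At each one, compute the list of Lemma 11(a) for the current labels. Among its combs of cost at most $2B_w$, choose one maximizing $7G-\theta\,\mathrm{cost}$, and add it tentatively. Return the resulting piece with the largest left side of (7).

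Consider the skeleton and starts of $X^*$, whose combs are $K_i^*$. The chosen combs $K_i$ satisfy
$$7\,G_i(K_i)-\theta\,\mathrm{cost}(K_i)\ge H_i(K_i^*)-2\theta\,\mathrm{cost}(K_i^*).$$
Summing, applying (6) and subtracting the price of the skeleton gives (7).

(b) Let $\alpha$ be as in Lemma 11(b). We define procedures $A_i(x,t)$, which receive a point, a starting time and the current labels. We claim that $A_i$ achieves (7) with $\alpha'=\alpha+i$, against all pieces of the prescribed shape and depth $i$ that start at $x$ at time $t$ and finish by $\Delta+3\tau$.

The procedure $A_0$ returns a comb from the list that maximizes $\alpha G-\theta\,\mathrm{cost}$. The claim for $i=0$ is Lemma 11(b).

For $i\ge1$, the procedure $A_i(x,t)$ performs $\lambda$ rounds. In each round it calls $A_{i-1}(y,\,t+c(x,y))$ for all $y\in M$ and prepends the arc $(x,y)$ to each result. Among these candidates and the empty one, it tentatively adds one that maximizes $(\alpha+i-1)G-\theta\,\mathrm{cost}$.

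Let $X_1^*,\dots,X_\lambda^*$ be the subtrees at the root of $X^*$, including their first arcs and padded with empty ones. By induction, the choice $X_j$ of round $j$ satisfies
$$(\alpha+i-1)\,G_j(X_j)-\theta\,\mathrm{cost}(X_j)\ge H_j(X_j^*)-2\theta\,\mathrm{cost}(X_j^*).$$
Summing and applying (6) proves the claim.

We run $A_{h+1}$ at $x_w$ with the opening time of $w$. It makes at most $(\lambda|M|)^{h+1}$ calls to $A_0$. ∎

### 3.4 The greedy algorithm

Let $\Gamma=\sigma+\max_pc(r,p)$. By [13, Section 2], a fastest schedule can be found in polynomial time, and it sends each item directly from $r$ in its own vehicle. Hence $\Gamma\le\mathrm{OPT}\le n\Gamma$. If $\Gamma=0$, that schedule is optimal, so assume $\Gamma>0$.

Call the plan from Lemma 8(a) or (b) the *target*. We guess its spine, and the least number $B\in\{\Gamma,2\Gamma,4\Gamma,\dots\}$ that is at least its cost. In case (a) we also guess, for each $w$, the least multiple $B_w$ of $B/k$ that is at least the target's cost in window $w$. Then $\sum_wB_w\le2B$.

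Start with no pieces, and repeat the following while $\Phi>\eta n$.

1. Set $\theta=\Phi/(5B)$ and apply Lemma 12 to every window.
2. Add a returned piece $X$ with $\alpha'G(X)>\theta\,\mathrm{cost}(X)$. If there is none, abandon this guess.

Then apply Lemma 9. The output is the cheapest schedule over all guesses.

Each iteration lowers the integer $\Phi$, which is initially at most $(k+1)n$. So there are at most $(k+1)n$ iterations. Every completed run yields delay at most $\Delta+12\tau$.

**Lemma 13.** *The correct guess is not abandoned, and it produces a plan of cost $O(\alpha'B\log k)$.*

*Proof.* Adding all target pieces $X^*$ to the current plan would reduce $\Psi$ to 0. Since $H$ only decreases along the way, $\sum_{X^*}H(X^*)\ge\Psi$. While $\Phi>\eta n$, we have $\Psi\ge\Phi/2$ by (5), and hence
$$\sum_{X^*}\big(H(X^*)-2\theta\,\mathrm{cost}(X^*)\big)\ge\frac\Phi2-\frac{2\Phi}5>0 .$$
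By (7), Step 2 finds a piece.

Let $\Phi_0>\dots>\Phi_s$ be the successive potentials. The $i$-th piece costs at most $5\alpha'B\,(\Phi_{i-1}-\Phi_i)/\Phi_{i-1}$. The value $\Phi_{s-1}$ is an integer greater than $\eta n$, so it is at least $n/k$ in both modes. Therefore
$$\sum_{i=1}^s\frac{\Phi_{i-1}-\Phi_i}{\Phi_{i-1}}\le1+\ln\frac{\Phi_0}{\Phi_{s-1}}\le1+\ln\big(k(k+1)\big).\qquad∎$$

*Proof of Theorem 1.* Use relaxed mode with $k=\lceil12/\epsilon\rceil$, and case (a) throughout. Then $B=O(\mathrm{OPT})$ and $\alpha'=8$, so the plan costs $O(\log k)\,\mathrm{OPT}$. In Lemma 9 we can take $\beta_w=2B_w$, so $\sum_w\beta_w\le4B$. The schedule thus also costs $O(\log k)\,\mathrm{OPT}$, and its delay is at most $(1+\epsilon)\Delta$. There are $(kN)^{O(k)}$ guesses, and each takes time $(kN)^{O(k^2)}$. ∎

*Proof of Theorem 2.* We may assume $h\le\log_2\kappa$, since larger values do not improve the bound. If $\epsilon>0$ and $\lceil12/\epsilon\rceil<n$, use relaxed mode with $k=\lceil12/\epsilon\rceil$. Otherwise use exact mode. In both cases $k=\Theta(\kappa)$, $k\le\max\{n,3\}$ and $12\tau\le\epsilon\Delta$.

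Apply case (b) with $2h$ in place of $h$ and $\lambda=\lceil k^{1/(2h)}\rceil$. There are $N^{O(h)}$ guesses, and each takes time $N^{O(h)}$. We have $B=O(hk^{1/h})\,\mathrm{OPT}$ and $\alpha'=O(\log k)$, so the plan costs $O(hk^{1/h}\log^2k)\,\mathrm{OPT}$. Taking for $\beta_w$ the total cost of window $w$, Lemma 9 loses one more factor $O(\log k)$. ∎

## 4 Almost tight lower bounds

In both reductions $\sigma=0$, $\delta=1$, and $M$ is the shortest-path metric of a graph. By (1), the delay of an item $p$ then lies between $t(p)$ and $t(p)+n$. We view every arc of a schedule as a shortest path in the graph.

### 4.1 Fixed $\epsilon$

Trevisan [21] proved that set cover with sets of size at most $q$ is NP-hard to approximate within $\ln q-O(\ln\ln q)$, for every sufficiently large constant $q$.

*Proof of Theorem 3(a).* Take such an instance with $q=\lfloor1/(\epsilon\ln\frac1\epsilon)\rfloor$. Its $n$ elements are the items. Let $A=n/\epsilon$. Join $r$ to a vertex for each set by an edge of length $A$, and join each set to its elements by edges of length $2\epsilon A$. Put $\Delta=(1+3\epsilon)A$.

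A cover by $s$ sets gives a schedule with delay at most $(1+2\epsilon)A+n=\Delta$. As $n\le qs$, its cost is at most
$$(s+2\epsilon n)A\le\Big(1+\frac2{\ln(1/\epsilon)}\Big)sA .$$

Conversely, a walk from $r$ to an item that has more than two edges has at least four. Its length is then at least $(1+6\epsilon)A>(1+\epsilon)\Delta$. So a schedule with delay at most $(1+\epsilon)\Delta$ reaches every item directly through a set containing it. These sets form a cover, and there are at most $\mathrm{cost}/A$ of them.

The reduction loses a factor $1+2/\ln\frac1\epsilon$, and $\ln q=\ln\frac1\epsilon-O(\ln\ln\frac1\epsilon)$. The claim follows. ∎

### 4.2 When $\epsilon$ is part of the input

Halperin and Krauthgamer [12] proved that, for every fixed $\gamma>0$, group Steiner trees with $q$ groups cannot be approximated within $\log^{2-\gamma}q$ in quasi-polynomial time, unless NP has quasi-polynomial Las Vegas algorithms. This holds on hierarchically well-separated trees, whose edge lengths drop by at least a constant factor $\xi>1$ along every path from the root.

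*Proof of Theorem 3(b) and (c).* Take a directed Steiner tree instance with root $r$, distances $d$, and $q\ge2$ terminals. We may assume that an optimum arborescence $T$ has positive cost. Guess a number $B$ between this cost and twice this cost. Let
$$h=\lceil\log_2q\rceil,\qquad\epsilon=2^{-h},\qquad\rho_i=2^{i-h}B,$$
and scale the costs so that $\rho_0=q$. Note that $1/\epsilon<2q$.

Build an undirected graph with layers $h,\dots,0$. Layer $h$ contains only $r$. Layer 0 contains the terminals, which are the items. Every other layer is a copy of the vertex set. Join $v$ in layer $i$ to $v'$ in layer $i-1$ by an edge of length $\rho_i$ if $d(v,v')\le\rho_i$. Keep only the component of $r$, and put $\Delta=2B-\rho_0$.

A walk from $r$ to an item that always descends has length $2B-2\rho_0=\Delta-q$. Any other such walk has length at least $2B+2\rho_0>(1+\epsilon)\Delta$. Hence a schedule with delay at most $(1+\epsilon)\Delta$ uses only descending walks. Replacing their edges by shortest directed paths gives a directed Steiner tree of no greater cost.

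It remains to bound $\mathrm{OPT}$. Let $Z_0$ be the set of terminals and $Z_h=\{r\}$. For $0<i<h$, let $Z_i$ be a set such that every vertex of $T$ has an ancestor in $Z_i$, possibly itself, at distance at most $\rho_i$ in $T$. The set $Z_h$ has this property too. For each $i\ge1$, join each vertex of $Z_{i-1}$ in layer $i-1$ to such an ancestor in layer $i$. This gives a schedule with delay at most $\Delta$, so
$$\mathrm{OPT}\le2\sum_{i=0}^{h-1}\rho_i|Z_i|,\qquad\text{where }\rho_0|Z_0|\le B .$$

For (b), construct $Z_i$ as follows. Take a remaining vertex of $T$ farthest from $r$. Put its highest ancestor within distance $\rho_i$ into $Z_i$, and delete the subtree of that ancestor together with its entering arc. Repeat until $r$ is chosen. Each step except the last deletes length more than $\rho_i$, so $|Z_i|\le1+B/\rho_i$. Thus $\mathrm{OPT}=O(B\log q)$, which proves (b).

For (c), take a group Steiner instance on a hierarchically well-separated tree. Guess the top vertex of an optimum solution and use it as the root. Direct all edges downwards, and add a terminal for each group, reached from its members by arcs of cost 0.

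Let $Z_i$ consist of $r$ and the heads of all arcs of $T$ longer than $(1-1/\xi)\rho_i$. Consecutive shorter arcs have total length at most $\rho_i$, so $Z_i$ has the required property. By a geometric series, an arc of length $l$ contributes $O(l)$ to $\sum_{i\ge1}\rho_i|Z_i|$, and the root contributes $O(B)$. Hence $\mathrm{OPT}=O(B)$. A factor $O(\log^{2-\gamma}\frac1\epsilon)$ would therefore give the factor $O(\log^{2-\gamma}q)$ for group Steiner trees, and (c) follows from [12]. ∎

### 4.3 Shallow-light trees

*Proof of Theorem 4.* The reduction of Section 4.1 applies unchanged and gives the hardness.

For the algorithm, let $L^*$ be the optimum length. Split the path $p_1,\dots,p_n$ greedily into subpaths of length at most $\epsilon\Delta$, and call their first vertices *anchors*. The number $A$ of anchors is at most $1+4L^*/(\epsilon\Delta)$. Let $s=\lceil\frac1\epsilon\ln\frac1\epsilon\rceil\ge2$.

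We decompose an optimum tree, in the spirit of $k$-restricted Steiner trees [2]. Using copies of vertices, make it a binary tree whose leaves are the anchors. While at least $s$ anchors remain, detach a minimal subtree with at least $s$ anchors and join its top vertex directly to $r$. Such a subtree has fewer than $2s$ anchors. The new edge has length at most $\Delta$, and no distance from $r$ grows.

If anything is detached, then $A\ge2$ and so $A\le8L^*/(\epsilon\Delta)$. The new edges therefore have total length at most
$$\Delta A/s\le8L^*/\ln\tfrac1\epsilon .$$
After shortcutting, the anchors are covered by trees rooted at $r$, each with at most $4s$ vertices and radius at most $\Delta$. Their total length is at most $(1+8/\ln\frac1\epsilon)L^*$.

For fixed $\epsilon$ we can enumerate all such trees. The greedy algorithm for weighted set cover has ratio at most $1+\ln q$ on sets of size at most $q$ [7]. It therefore covers the anchors with total length at most
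$$\big(1+\ln(4s)\big)\Big(1+\frac8{\ln(1/\epsilon)}\Big)L^*=\Big(\ln\frac1\epsilon+\ln\ln\frac1\epsilon+O(1)\Big)L^* .$$
Add the subpaths, whose total length is at most $4L^*$. A shortest-path tree of the union has radius at most $(1+\epsilon)\Delta$. ∎
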